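\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{coro}[theorem]{Corollary}

\begin{document}

\title{A short proof of the moment dichotomy for random multiplicative
functions with polynomial phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Steinhaus random multiplicative function $f$ and a real polynomial $g$,
consider
\[
S_N=\frac1{\sqrt N}\sum_{n\le N}f(n)\,e(g(n)).
\]
Xinyu Wang recently proved that $\mathbb E|S_N|^{2s}$ is close to $s!$ unless
all non-constant coefficients of $g$ lie near rationals of small denominator.
We give a short proof, whose only external input is Weyl's inequality. The
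idea is to partition the solutions of $n_1\cdots n_s=m_1\cdots m_s$ according
to which $m_i$ has the largest common divisor with $n_1$. The resulting bound
is explicit in $s$, and allows $s$ to grow like $(\log N/\log\log N)^{1/3}$.
\end{abstract}

\section{Introduction}

Attach to each prime $p$ an independent, uniformly distributed point $f(p)$ of
the unit circle. The completely multiplicative function with these values is
called a Steinhaus random multiplicative function. Given a real polynomial
$g(n)=\beta_0+\beta_1n+\dots+\beta_dn^d$, we study the moments of
\[
S_N=\frac1{\sqrt N}\sum_{n\le N}f(n)\,e(g(n)),\qquad e(x)=\exp(2\pi ix).
\]
Whether they are nearly Gaussian depends on the rational approximations to the
$\beta_j$. These are measured by the monomial version of a norm of Green and
Tao \cite{GT}.

\begin{definition}[{$C^\infty[N]$ norm}]
With $\|x\|$ denoting the distance from $x$ to $\mathbb Z$, put
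\[
\|g\|_{C^\infty[N]}=\max_{1\le j\le d}N^j\|\beta_j\|.
\]
\end{definition}

The purpose of this note is to give a short proof of a theorem of X.~Wang
\cite{W}, in the following uniform form.

\begin{theorem}[Moment dichotomy]\label{thm:main}
For each $d\ge1$ there is a constant $C=C(d)\ge1$ with the following property.
If $g$ has degree $d$, if $s\ge2$ and $N\ge3$ are integers, and if
$N^{-1/(Cs)}\le\delta<1/2$, then at least one of these statements is true.
\begin{enumerate}
\item[(1)] $\bigl|\mathbb E|S_N|^{2s}-s!\bigr|\le\delta\,(s\log N)^{9s^2}$.
\item[(2)] Some integer $1\le q\le\delta^{-C}$ satisfies
$\|qg\|_{C^\infty[N]}\le\delta^{-C}$.
\end{enumerate}
\end{theorem}

In \cite[Theorem~2]{W} the error in (1) is
$O_{d,s}(\delta(\log N)^{O(s^2)})$, the bounds in (2) are
$O_d(\delta^{-O_d(1)})$, and the range is $N^{-c_0(d,s)}<\delta<1/8$ with $N$
large. Theorem~\ref{thm:main} contains that statement, with $c_0=1/(Cs)$.
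Alternative~(2) cannot be dropped: when $g$ has integer coefficients, the
$2s$-th moment has order $(\log N)^{(s-1)^2}$ \cite{HNR,HL}.

Gaussian moments were obtained earlier by Pandey, V.~Y.~Wang and Xu \cite{PWX}
for sums of $f$ over short intervals, and by V.~Y.~Wang and Xu \cite{WX} for
sums over polynomial values. Benatar, Nishry and Rodgers \cite{BNR} obtained
them for the phase $g(n)=n\theta$ on average over $\theta$. For an individual
Diophantine $\theta$, martingale methods give a central limit theorem
(Soundararajan and Xu \cite{SX}) and Gaussian tails (Zhu and Zhang \cite{ZZ}).
In every degree, a central limit theorem follows from the dichotomy by the
method of moments \cite[Corollary~3]{W}.

It is suggested in \cite[\S1]{W} that $s$ may be allowed to grow as
$o((\log N/\log\log N)^{1/3})$. The explicit bound above confirms this.

\begin{coro}[Growing moments]\label{cor:growing}
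Suppose that there are $c,\lambda>0$ with
$\max_{1\le j\le d}\|q\beta_j\|\ge cq^{-\lambda}$ for all integers $q\ge1$.
Then there is $c'=c'(d,\lambda)>0$ such that $\mathbb E|S_N|^{2s}=s!+o(1)$ as
$N\to\infty$, uniformly for integers $2\le s\le c'(\log N/\log\log N)^{1/3}$.
\end{coro}

The $2s$-th moment is an exponential sum over the solutions of
$n_1\cdots n_s=m_1\cdots m_s$. Wang covers most solutions by the overlapping
sets on which $\gcd(n_1,m_i)$ exceeds a threshold, and applies
inclusion--exclusion. The single sets are then parameterised by $s\times s$
matrices. Their intersections need a second parameterisation, a splitting into
three pieces, and a return to the first parameterisation.

We instead assign each solution to the index $i$ for which $\gcd(n_1,m_i)$ is
\emph{largest}. This is a partition, so there is no threshold, no uncovered
set and no intersection to estimate. The new observation,
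Lemma~\ref{lem:fibre}, is that the condition of being largest costs only a
divisor function. Neither of Wang's parameterisations is needed. On the
analytic side we quote only Weyl's inequality, whereas \cite{W} also quotes a
Waring-type theorem and a recurrence lemma.

Several ideas are retained from \cite{W}: the induction on $s$, the use of
$n_1\mid\prod_i\gcd(n_1,m_i)$, the summation along progressions
$(n_1,m_i)=(ah,bh)$ with M\"obius inversion, and the sorting of these
progressions into good and bad. For $s=2$ the progressions already occur in
\cite{SX}, and a similar induction occurs in \cite{PWX}. The method of
Section~\ref{sec:dioph} goes back to Green and Tao \cite{GT,GTmob}.

\subsection{Notation}

Summation variables are positive integers. An interval is a possibly empty set
of consecutive integers. We write $\mu$ for the M\"obius function and
$\tau_k(n)$ for the number of ordered factorisations of $n$ into $k$ factors.
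From now on, every exponent $O(1)$ depends on $d$ alone.

\section{Setup and inductive statement}

We need three familiar facts about divisor functions.

\begin{lemma}[Divisor sums]\label{lem:divisor}
For positive integers $k,l,m,n$ and real $X\ge1$,
\begin{gather*}
\tau_k(mn)\le\tau_k(m)\tau_k(n),\qquad \tau_k(n)\tau_l(n)\le\tau_{kl}(n),\\
\frac1X\sum_{n\le X}\tau_k(n)\le\sum_{n\le X}\frac{\tau_k(n)}n\le(1+\log X)^k.
\end{gather*}
\end{lemma}

\begin{proof}
Any two factorisations of an integer have a common refinement, which gives
both inequalities in the first line. For the second line, expand
$(\sum_{n\le X}1/n)^k$.
\end{proof}

\subsection{Moments as exponential sums}

Let $V$ be the set of solutions of $n_1\cdots n_s=m_1\cdots m_s$ in
$\{1,\dots,N\}^{2s}$. Following \cite{W}, write
\[
U_s=N^s\,\mathbb E|S_N|^{2s},\qquad
S_g(\mathcal F)=\sum_{(\vec n,\vec m)\in\mathcal F}
e\Bigl(\sum_{k=1}^s\bigl(g(n_k)-g(m_k)\bigr)\Bigr)
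\quad(\mathcal F\subseteq V).
\]
Since $\mathbb E f(n)\overline{f(m)}=\mathbf 1_{n=m}$, expanding the power
gives $U_s=S_g(V)$. In particular $U_1=N$.

\subsection{The inductive statement}\label{sec:inductive}

Let $C$ be the constant of Lemma~\ref{lem:exp} below. Fix $g$, $N\ge3$ and
$0<\delta<1/2$ for which alternative~(2) fails; this assumption does not
involve $s$. We shall prove that
\begin{equation}\label{eq:goal}
\bigl|N^{-s}U_s-s!\bigr|\le\delta\,(s\log N)^{9s^2}
\qquad\text{for every $s\ge1$ with $\delta^C\ge N^{-1/s}$}.
\end{equation}
For $s=1$ the left side is zero.

\section{The largest-gcd decomposition}

Let $s\ge2$. Partition $V$ into $V_1,\dots,V_s$ by placing a solution in $V_i$
when $i$ is the least index at which $\gcd(n_1,m_i)$ is maximal.

Fix $i$. A \emph{base point} $\nu$ is any choice in $\{1,\dots,N\}$ of the
$2s-2$ coordinates other than $n_1$ and $m_i$. It determines positive integers
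$a,b,t$ through
\begin{equation}\label{eq:abt}
\prod_{k\ne i}m_k=at,\qquad n_2\cdots n_s=bt,\qquad\gcd(a,b)=1.
\end{equation}
The equation defining $V$ becomes $n_1b=m_ia$. So the points of $V$ above
$\nu$ are given by
\[
n_1=ah,\qquad m_i=bh,\qquad 1\le h\le N/\max(a,b),
\]
and here $h=\gcd(n_1,m_i)$. The \emph{fibre} $F(\nu)$ is the set of those $h$
in this range for which the point lies in $V_i$, that is, for which
\begin{equation}\label{eq:largest}
h>\gcd(ah,m_k)\quad(k<i),\qquad h\ge\gcd(ah,m_k)\quad(k>i).
\end{equation}
With $\Omega(\nu)=e\bigl(\sum_{k\ge2}g(n_k)-\sum_{k\ne i}g(m_k)\bigr)$, we
therefore have
\begin{equation}\label{eq:fibred}
S_g(V_i)=\sum_\nu\Omega(\nu)\sum_{h\in F(\nu)}e\bigl(g(ah)-g(bh)\bigr).
\end{equation}
We compare the inner sum with sums over progressions. For any positive
integers $a,b$, put
\[
T(a,b)=\max_{\ell,\,I}\,
\Bigl|\sum_{h\in I,\ \ell\mid h}e\bigl(g(ah)-g(bh)\bigr)\Bigr|,
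\]
where $\ell$ runs over the positive integers and $I$ over the intervals
contained in $[1,N/\max(a,b)]$.

\begin{lemma}[Fibres]\label{lem:fibre}
Let $\nu$ be a base point, with $a,b,t$ as in \eqref{eq:abt}.
\begin{enumerate}
\item[(i)] If $a=b=1$, then $F(\nu)$ contains every $h\le N$ that does not
divide $t$.
\item[(ii)] If $F(\nu)$ is not empty, then $a\le N^{1-1/s}$ and $b\le N$.
\item[(iii)] $\bigl|\sum_{h\in F(\nu)}e(g(ah)-g(bh))\bigr|\le\tau_3(at)\,T(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such an $h$ divides no $m_k$ with $k\ne i$. Hence $\gcd(h,m_k)<h$, and
\eqref{eq:largest} holds.

(ii) Take $h\in F(\nu)$. Clearly $b\le m_i\le N$. Since $n_1$ divides
$m_1\cdots m_s$, it divides $\prod_k\gcd(n_1,m_k)$, and every factor here is
at most $h$. Thus $n_1\le h^s$, and $a=n_1/h\le n_1^{1-1/s}\le N^{1-1/s}$.

(iii) Put $M=at$. If $\gcd(h,M)=u$ and $k\ne i$, then $m_k\mid M$ gives
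\[
\gcd(ah,m_k)=\gcd(ah,aM,m_k)=\gcd(au,m_k).
\]
So once $u$ is fixed, \eqref{eq:largest} is simply a lower bound for $h$. In
other words, for each $u\mid M$ there is an interval
$I_u\subseteq[1,N/\max(a,b)]$ such that an integer $h$ with $\gcd(h,M)=u$ lies
in $F(\nu)$ exactly when it lies in $I_u$. By M\"obius inversion,
\[
\mathbf 1_{h\in F(\nu)}
=\sum_{u\mid M}\mathbf 1_{h\in I_u}\mathbf 1_{\gcd(h,M)=u}
=\sum_{uv\mid M}\mu(v)\,\mathbf 1_{h\in I_u}\mathbf 1_{uv\mid h}.
\]
There are $\tau_3(M)$ pairs $(u,v)$, and each contributes at most $T(a,b)$ to
the exponential sum.
\end{proof}

\subsection{Proof strategy}

By (i), the base points with $a=b$ contribute almost exactly $NU_{s-1}$ to
$S_g(V_i)$. By (ii) and (iii), the remaining base points are controlled by the
sums $T(a,b)$ with $a\le N^{1-1/s}$ and $a\ne b$. Section~\ref{sec:dioph}
shows that these are small on average over $a$, and Section~\ref{sec:Vi} adds
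up the contributions. The outcome is $U_s\approx sNU_{s-1}$, which is the
recursion satisfied by $s!\,N^s$.

\section{Diophantine dichotomy}\label{sec:dioph}

The one result that we quote is Weyl's inequality in its inverse form. It
comes from \cite[Proposition~4.3]{GT}, and is stated for subintervals and
monomial coefficients in \cite[Lemma~3.1]{MS}. Allowing every real $X\ge1$
affects only the constant.

\begin{theorem}[Weyl's inequality]\label{thm:weyl}
There is $c_d>0$ with the following property. Let $P$ be a real polynomial of
degree at most $d$, let $X\ge1$ and $0<\eta<1/2$, and suppose that
$|\sum_{x\in I}e(P(x))|\ge\eta X$ for some interval $I\subseteq[1,X]$. Then
$\|qP\|_{C^\infty[X]}\le\eta^{-c_d}$ for some integer $1\le q\le\eta^{-c_d}$.
\end{theorem}

The next lemma is a variant for monomials of \cite[Lemma~4.5]{GT}, which
Matom\"aki and Shao \cite{MS} use in the same way as we do. We deduce it from
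Theorem~\ref{thm:weyl}.

\begin{lemma}[Recurrence of powers]\label{lem:rec}
Let $1\le j\le d$, $\alpha\in\mathbb R$, $0<\sigma<1/2$ and
$0<\varepsilon\le\sigma/60$. Let $Z\ge1$, and let $b\le Z$ be a positive
integer. Suppose that $\|\alpha(a^j-b^j)\|\le\varepsilon$ for all $a$ in a set
$E\subseteq[1,Z]\setminus\{b\}$ of at least $\sigma Z$ integers. Then some
integer $1\le k\le\sigma^{-O(1)}$ satisfies
$\|k\alpha\|\le\sigma^{-O(1)}\varepsilon Z^{-j}$.
\end{lemma}

\begin{proof}
Let $H=\lceil8/\sigma\rceil$, so that $H\varepsilon\le1/6$. For $a\in E$ and
$h\le H$, the real part of $e(h\alpha(a^j-b^j))$ is at least $1/2$. Therefore
\[
\sum_{a\le Z}\Bigl|\sum_{h\le H}e\bigl(h\alpha(a^j-b^j)\bigr)\Bigr|^2
\ge\frac{\sigma ZH^2}4\ge2HZ.
\]
When the square is expanded, the diagonal terms give at most $HZ$. Hence
$|\sum_{a\le Z}e(h\alpha a^j)|\ge Z/H$ for some $1\le h<H$. By
Theorem~\ref{thm:weyl}, there are an integer $1\le k\le\sigma^{-O(1)}$ and a
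real $\gamma\equiv k\alpha\pmod1$ with $|\gamma|\le\sigma^{-O(1)}Z^{-j}$.

It remains to gain the factor $\varepsilon$. For $a\in E$, the number
$\gamma(a^j-b^j)$ is within $k\varepsilon$ of its nearest integer. This
integer has at most $B=2|\gamma|Z^j+2\le\sigma^{-O(1)}$ possible values, so it
is the same for at least $\sigma Z/B$ elements of $E$. If $\sigma Z/B\ge2$,
two of these elements satisfy $a'-a\ge\sigma Z/(2B)$. Then
\[
|\gamma|\Bigl(\frac{\sigma Z}{2B}\Bigr)^j\le|\gamma|\,(a'^j-a^j)\le2k\varepsilon,
\]
which is the required bound. Otherwise $Z\le\sigma^{-O(1)}$, and we may
instead take $k=|a^j-b^j|\in[1,Z^j]$ for any $a\in E$.
\end{proof}

We now bound $T(a,b)$ on average. The following lemma takes the place of
\cite[Lemma~10]{W}; both are modelled on \cite[\S3]{GTmob}.

\begin{lemma}[Exponential dichotomy]\label{lem:exp}
There is $C=C(d)\ge1$ with the following property. If $0<\delta<1/2$ and
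alternative~(2) of Theorem~\ref{thm:main} fails for this $C$, then
\[
\sum_{\substack{A\le a<2A\\ a\ne b}}a\,T(a,b)^2\le4\delta^2N^2
\]
for all positive integers $b$ and $A$ with $A\le\delta^CN$.
\end{lemma}

\begin{proof}
Put $X=N/A\ge\delta^{-C}$ and $Z=A/\delta$. Every $a$ in the sum has
$T(a,b)\le X$; call it \emph{bad} if $T(a,b)>\delta X$. If at most $\delta^2A$
values are bad, the sum is at most
\[
2A\,(A\cdot\delta^2X^2+\delta^2A\cdot X^2)=4\delta^2N^2.
\]
We suppose that more than $\delta^2A$ values are bad, and derive
alternative~(2).

Let $a$ be bad, and let $\ell$ and $I$ attain the maximum defining $T(a,b)$.
That sum has at most $N/(\ell\max(a,b))$ terms, so $\ell\max(a,b)<Z$. In
particular $a,b<Z$ and $\ell<1/\delta$. Apply Theorem~\ref{thm:weyl} to
\[
P(x)=g(a\ell x)-g(b\ell x)=\sum_{j=1}^d\beta_j\ell^j(a^j-b^j)x^j
\]
on the interval $\{x:\ell x\in I\}\subseteq[1,X]$, and multiply the resulting
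integer by $\ell^d$. With $\kappa=c_d+d$, this gives an integer
$1\le q\le\delta^{-\kappa}$ such that
\[
\|q\beta_j(a^j-b^j)\|\le\delta^{-\kappa}X^{-j}\qquad(1\le j\le d).
\]
By the pigeonhole principle, a single $q$ serves for at least
$\delta^{\kappa+2}A=\delta^{\kappa+3}Z$ bad values of $a$.

For each $j$, use Lemma~\ref{lem:rec} with $\alpha=q\beta_j$,
$\sigma=\delta^{\kappa+3}$ and $\varepsilon=\delta^{-\kappa}X^{-j}$. Its
hypothesis $\varepsilon\le\sigma/60$ holds if $C\ge2\kappa+9$. We obtain
integers $1\le k_j\le\delta^{-O(1)}$ with
\[
\|k_jq\beta_j\|\le\delta^{-O(1)}(XZ)^{-j}\le\delta^{-O(1)}N^{-j}.
\]
Thus $K=qk_1\cdots k_d$ satisfies $K\le\delta^{-O(1)}$ and
$\|Kg\|_{C^\infty[N]}\le\delta^{-O(1)}$. These exponents do not depend on $C$,
so this is alternative~(2) once $C$ is large enough in terms of $d$.
\end{proof}

\section{\texorpdfstring{Estimates on $V_i$}{Estimates on Vi}}\label{sec:Vi}

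We keep the assumptions of Section~\ref{sec:inductive}. Write $r=s-1$ and
$L=s\log N$, and note that $1+\log N^r\le L$ because $N\ge3$.

\begin{proposition}\label{prop:Vi}
If $s\ge2$ and $\delta^C\ge N^{-1/s}$, then for $1\le i\le s$,
\[
\bigl|S_g(V_i)-NU_{s-1}\bigr|\le3\delta N^sL^{9r^2}.
\]
\end{proposition}

Write \eqref{eq:fibred} as $J_1+J_2$, where $J_1$ collects the base points
with $a\ne b$ and $J_2$ those with $a=b=1$. The proposition is the sum of the
bounds \eqref{eq:J1} and \eqref{eq:J2} below.

\subsection{\texorpdfstring{Off-diagonal part $J_1$}{Off-diagonal part J1}}

At most $\tau_r(at)\tau_r(bt)$ base points give the same triple $(a,b,t)$. By
Lemmas~\ref{lem:fibre}(iii) and~\ref{lem:divisor}, their total contribution
has modulus at most
\[
\tau_r(at)\tau_r(bt)\tau_3(at)\,T(a,b)
\le\tau_{3r}(a)\,\tau_r(b)\,\tau_{3r^2}(t)\,T(a,b).
\]
Sum over $t\le N^r/b$, and restrict $a$ and $b$ by Lemma~\ref{lem:fibre}(ii).
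This gives
\[
|J_1|\le N^rL^{3r^2}\sum_{b\le N}\frac{\tau_r(b)}b
\sum_{\substack{a\le N^{1-1/s}\\ a\ne b}}\tau_{3r}(a)\,T(a,b).
\]
The range of $a$ is covered by at most $1+(r/s)\log_2N\le L$ blocks $[A,2A)$,
where $A$ is a power of $2$ with $A\le N^{1-1/s}\le\delta^CN$. By
Cauchy--Schwarz and Lemmas~\ref{lem:divisor} and~\ref{lem:exp}, the sum over
$a$ is therefore at most
\[
\Bigl(\sum_{a\le N}\frac{\tau_{9r^2}(a)}a\Bigr)^{1/2}
\bigl(4\delta^2N^2L\bigr)^{1/2}\le2\delta NL^{(9r^2+1)/2}.
\]
The sum over $b$ contributes a factor of at most $L^r$. Since
$3r^2+r+(9r^2+1)/2\le9r^2$, we get
\begin{equation}\label{eq:J1}
|J_1|\le2\delta N^sL^{9r^2}.
\end{equation}

\subsection{\texorpdfstring{Diagonal part $J_2$}{Diagonal part J2}}

The base points with $a=b=1$ are the solutions of
$n_2\cdots n_s=\prod_{k\ne i}m_k$, so their weights $\Omega(\nu)$ add up to
$U_{s-1}$. For each of them the inner sum in \eqref{eq:fibred} equals
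$|F(\nu)|$, which lies between $N-\tau_2(t)$ and $N$ by
Lemma~\ref{lem:fibre}(i). Using Lemma~\ref{lem:divisor} and $\delta\ge1/N$, we
find that
\begin{equation}\label{eq:J2}
|J_2-NU_{s-1}|\le\sum_{t\le N^r}\tau_r(t)^2\tau_2(t)
\le N^rL^{2r^2}\le\delta N^sL^{9r^2}.
\end{equation}
This proves Proposition~\ref{prop:Vi}.\qed

\section{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:goal} by induction. Let $s\ge2$ and $\delta^C\ge N^{-1/s}$.
Then also $\delta^C\ge N^{-1/(s-1)}$, so \eqref{eq:goal} is available for
$s-1$. As the sets $V_i$ partition $V$, Proposition~\ref{prop:Vi} gives
\[
|U_s-sNU_{s-1}|\le3s\,\delta N^sL^{9(s-1)^2}.
\]
Consequently
\begin{align*}
\bigl|N^{-s}U_s-s!\bigr|
&\le s\bigl|N^{-(s-1)}U_{s-1}-(s-1)!\bigr|+3s\,\delta L^{9(s-1)^2}\\
&\le4s\,\delta L^{9(s-1)^2}\le\delta L^{9s^2},
\end{align*}
where the last step uses $4s\le L^3$.
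\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growing}]
Put $\theta=1/(\lambda+1)$, $c'=(\theta/(36C))^{1/3}$ and
$\delta=N^{-\theta/(Cs)}$. Then $\delta\to0$ uniformly in the stated range of
$s$, so Theorem~\ref{thm:main} applies for large $N$. Alternative~(2) would
give $cN\le\delta^{-C(\lambda+1)}=N^{1/s}\le N^{1/2}$, which is false for
large $N$. Hence alternative~(1) holds. For large $N$ we also have
\[
9s^2\log(s\log N)\le18s^2\log\log N\le\frac{\theta\log N}{2Cs},
\]
so the error in (1) is at most $\delta^{1/2}$.
\end{proof}

\end{document}
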